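\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Spectral projections of the Bochner-Schr\"odinger operator]{A short proof of the full off-diagonal expansion for spectral projections of the Bochner-Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J37; Secondary 53D50}

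\keywords{Bochner-Schr\"odinger operator, Landau levels, generalized Bergman kernel, bounded geometry}

\begin{abstract}
Let $H_p=\frac1p\Delta^{L^p\otimes E}+V$ be the Bochner-Schr\"odinger operator on a symplectic manifold of bounded geometry. We give a short proof of Kordyukov's full off-diagonal expansion for the kernels of its spectral projections, together with the spectral gaps and the exponential decay on which it rests. The expansion is first proved on test functions, where only the $L^2$ bound for the resolvent is needed. A single interpolation then gives the pointwise remainder estimate, with all derivatives and with the exponential factor. Along the way, the distance from the spectrum to the local Landau levels is shown to be $O(p^{-1/2})$.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{The setting}
We work under the hypotheses of \cite{Kor22}. Thus $(X,g)$ is a connected Riemannian manifold of dimension $2n$ without boundary, with injectivity radius $r_X>0$. It carries a Hermitian line bundle $L$ and a Hermitian vector bundle $E$ of rank $q$, both with Hermitian connections, and a self-adjoint section $V$ of $\operatorname{End}(E)$. The curvatures $R^{TX}$, $R^L$, $R^E$ and the potential $V$ are bounded with all their covariant derivatives. Write
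\[
\mathbf B=iR^L,\qquad \mathbf B_x(u,v)=g(B_xu,v),\qquad |B_x|=(B_x^*B_x)^{1/2},
\]
and assume that $|B_x|\geq b_0>0$ on $X$. For $p\in\NN$, let $\nabla$ be the induced connection on $L^p\otimes E$. The Bochner-Schr\"odinger operator is
\[
H_p=\frac1p\Delta^{L^p\otimes E}+V,\qquad \Delta^{L^p\otimes E}=\nabla^*\nabla .
\]
By completeness of $X$, it is essentially self-adjoint on $C_c^\infty(X,L^p\otimes E)$, and its form domain is $\{u\in L^2:\nabla u\in L^2\}$.

\subsection{Location of the spectrum}
Freezing the coefficients at $x\in X$ gives Demailly's model operator \cite{Dem} on $L^2(T_xX,E_x)$. In orthonormal coordinates it reads
\begin{equation}\label{e:model}
\cH^{(x)}=-\sum_{j=1}^{2n}\Big(\frac{\partial}{\partial Z_j}-\frac i2(B_xZ)_j\Big)^2+V(x).
\end{equation}
Let $\pm ia_j(x)$, with $0<a_1\leq\dots\leq a_n$, be the eigenvalues of $B_x$, and let $V_1(x)\leq\dots\leq V_q(x)$ be those of $V(x)$. The spectrum $\Sigma_x$ of $\cH^{(x)}$ consists of the Landau levels
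\[
\Lambda_{\mathbf k,\mu}(x)=\sum_{j=1}^n(2k_j+1)a_j(x)+V_\mu(x),\qquad \mathbf k\in\ZZ_+^n,\quad 1\leq\mu\leq q.
\]
We denote by $\Sigma$ the closure of $\bigcup_{x\in X}\Sigma_x$.

\begin{thm}\label{t:spectrum}
Given $K>0$, there is $C>0$ such that $d(\lambda,\Sigma)\leq Cp^{-1/2}$ whenever $p\in\NN$, $\lambda\in\sigma(H_p)$ and $\lambda\leq K$.
\end{thm}

Kordyukov \cite{Kor22} proved this with $p^{-1/4}$ in place of $p^{-1/2}$. Following Faure and Tsujii \cite{FT}, he glued model resolvents in Darboux charts. Charles \cite{Ch2} obtained $p^{-1/2}$ for compact $X$, and the possibility of this rate in a noncompact setting is raised in \cite[Section 1.2]{Kor25}. Our proof examines a bounded approximate eigenfunction near one point where it is large. It is in the spirit of Shnol's theorem (see \cite{Shubin}).

\subsection{The kernel of the spectral projection}
Fix a bounded interval $I=(\alpha,\beta)$ with $\alpha,\beta\notin\Sigma$, and let $\cC\subset\CC$ be the positively oriented circle with diameter $[\alpha,\beta]$. Theorem~\ref{t:spectrum} provides $\delta>0$ and $p_0\in\NN$ with
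\begin{equation}\label{e:gap}
d(\cC,\Sigma)\geq\delta,\qquad d(\cC,\sigma(H_p))\geq\delta\quad\text{for }p\geq p_0.
\end{equation}
Put $P_{p,I}=1_I(H_p)$, and write $P_{p,I}(x,x')$ for its smooth kernel relative to the Riemannian volume $dv_X$.

\begin{thm}\label{t:decay}
There is $c>0$ such that, for all $k,k'\geq0$, $p\geq p_0$ and $x,x'\in X$,
\[
\big|\nabla_x^k\nabla_{x'}^{k'}P_{p,I}(x,x')\big|\leq C_{k,k'}\,p^{n+\frac{k+k'}2}e^{-c\sqrt p\,d(x,x')}.
\]
For $p<p_0$, the same bound holds without the exponential factor.
\end{thm}

To state the main theorem, we recall the classical eigenprojections of $\cH^{(x)}$ (see, for instance, \cite[Section 3]{Kor26}). The Bergman kernel of $T_xX$ is
\begin{multline}\label{e:Bergman}
\cP_x(Z,Z')=\frac{(\det|B_x|)^{1/2}}{(2\pi)^n}\\ \times\exp\Big(-\frac14\big\langle|B_x|(Z-Z'),Z-Z'\big\rangle-\frac i2\mathbf B_x(Z,Z')\Big).
\end{multline}
Take an orthonormal basis with $B_xe_{2j-1}=a_je_{2j}$ and $B_xe_{2j}=-a_je_{2j-1}$, and set $z_j=Z_{2j-1}+iZ_{2j}$. Let $\pi_\mu$ be the rank one projections onto the vectors of an orthonormal eigenbasis of $V(x)$, and let $L_k$ be the Laguerre polynomial of degree $k$. Then the kernels
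\begin{equation}\label{e:Laguerre}
\prod_{j=1}^nL_{k_j}\big(\tfrac12a_j|z_j-z_j'|^2\big)\,\cP_x(Z,Z')\,\pi_\mu
\end{equation}
define mutually orthogonal projections with sum $1$, and $\cH^{(x)}$ acts on their ranges by $\Lambda_{\mathbf k,\mu}(x)$. The projection $\cP_{I,x}=1_I(\cH^{(x)})$ is the sum of those with $\Lambda_{\mathbf k,\mu}(x)\in I$. This finite set of indices does not depend on $x$. Let $k_I$ be the largest $|\mathbf k|$ occurring in it, with $k_I=0$ if it is empty.

For $Y,Y'\in T_xX$ of length less than $r_X$, parallel transport along the geodesics from $x$ turns $P_{p,I}(\exp_xY,\exp_xY')$ into an element $P_{p,I,x}(Y,Y')$ of $\operatorname{End}(E_x)$. Define $\kappa=\kappa_x$ by $\exp_x^*dv_X=\kappa(Y)\,dY$.

\begin{thm}\label{t:main}
There are $\varepsilon\in(0,r_X)$, $c'>0$ and kernels
\[
F_{r,x}(Z,Z')=J_{r,x}(Z,Z')\cP_x(Z,Z'),\qquad r\geq0,
\]
with the following properties. The kernel $F_{0,x}$ is that of $\cP_{I,x}$. Each $J_{r,x}$ is an $\operatorname{End}(E_x)$-valued polynomial, smooth in $x$, of the parity of $r$ and of degree at most $2k_I+3r$. Given $j,m,m'\geq0$, there are $C,M>0$ such that
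\[
R_{j,p,x}(Y,Y')=\frac1{p^n}P_{p,I,x}(Y,Y')-\sum_{r=0}^j\frac{F_{r,x}(\sqrt pY,\sqrt pY')}{\kappa^{1/2}(Y)\kappa^{1/2}(Y')}\,p^{-\frac r2}
\]
satisfies, for all $p\geq1$, $x\in X$, $|Y|,|Y'|<\varepsilon$ and $|\gamma|\leq m$,
\begin{multline}\label{e:main}
\big|\partial^\gamma_{Y,Y'}R_{j,p,x}(Y,Y')\big|_{C^{m'}(X)}\\
\leq Cp^{-\frac{j-m+1}2}\big(1+\sqrt p|Y|+\sqrt p|Y'|\big)^Me^{-c'\sqrt p|Y-Y'|}.
\end{multline}
\end{thm}

The subscript $C^{m'}(X)$ refers to derivatives of order at most $m'$ in the base point $x$. We compute them at each point in normal coordinates and radially parallel frames centered there. Covariant derivatives are bounded combinations of these derivatives and of products of the operators $Y_i\partial_{Y_l}$ and $Y'_i\partial_{Y'_l}$, so using them instead changes only $C$ and $M$.

\begin{rem}\label{r:statement}
Theorem~\ref{t:main} is the main theorem of \cite{Kor22}, with one necessary correction. The degree bound is printed there as $k_I+3r$. By \eqref{e:Laguerre}, the degree of $J_{0,x}$ is exactly $2k_I$ when $k_I\geq1$, so the factor $2$ cannot be omitted.

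The other differences are minor. The remainder in \cite{Kor22} has an additional term $O(e^{-c_0\sqrt p})$, which we do not need. The union of the sets $\Sigma_x$ is treated there as a closed set, and we have made the closure explicit. Exponential decay is stated there for all $p$, but its proof uses the gap \eqref{e:gap}, as ours does; hence the condition $p\geq p_0$ in Theorem~\ref{t:decay}. Theorem~\ref{t:main} holds for all $p$.
\end{rem}

For the spin$^c$ Bergman kernel, the full off-diagonal expansion is due to Dai, Liu and Ma \cite{DLM}, and the exponential estimate in bounded geometry to Ma and Marinescu \cite{MM15}. The renormalized Bochner Laplacian is treated in \cite{MM08,Kor18,KMM}, and the proof in \cite{Kor22} builds on these papers. In that approach, which goes back to Bismut and Lebeau \cite{BL}, the geometric data are extended from a ball to $T_xX$ in a way that preserves the gaps. One compares the two spectral projections, and then estimates all derivatives of the rescaled resolvent in $p^{-1/2}$ and $x$, in Sobolev spaces with polynomial and exponential weights. For compact $X$, Charles \cite{Ch1,Ch2} obtains an expansion without the exponential factor by constructing an algebra of operators that contains $P_{p,I}$. In the holomorphic case, there are elementary scaling proofs of the near-diagonal expansion \cite{HKSX} and of the leading term \cite{Chiang}.

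The proof below needs no extension of the data, localization theorem, partition of unity or symbolic calculus. The resolvent of $H_p$ is estimated only in $L^2$ and in the form norm, and it is never differentiated with respect to a parameter. The reason is that the remainder has two easy bounds. On test functions it is small, but this bound shows neither smoothness nor decay. By Theorem~\ref{t:decay} it is smooth and decays exponentially, but this bound is not small. The geometric mean of the two bounds has all three properties. Half of the order is lost, which is harmless because the order is arbitrary.

Several ingredients are borrowed. The rescaling, the formal resolvent series and the splitting used to compute its integral come from \cite{DLM,MM08,Kor22}. The weighted estimate is the argument of Combes and Thomas \cite{CT}. Improving a crude expansion by interpolation against a priori derivative bounds is a familiar device for symbols \cite[Proposition 18.1.4]{Hor}. We prove each of these in the form we need. Besides the facts recalled above, we quote only the spectral theorem, interior elliptic estimates, the Hermite description of the Schwartz space and the standard bounds on normal charts.

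Section~\ref{s:spectrum} contains three local lemmas and the proof of Theorem~\ref{t:spectrum}. Theorem~\ref{t:decay} is proved in Section~\ref{s:weighted}, and Theorem~\ref{t:main} in Section~\ref{s:projection}.

\section{Location of the spectrum}\label{s:spectrum}

From now on $t=p^{-1/2}\in(0,1]$, and $\|\cdot\|$ is the $L^2$ norm. Constants never depend on $p$, on points of $X$, or on the choice of orthonormal frames. On the Schwartz space $\cS=\cS(\RR^{2n},\CC^q)$ we use the norms
\[
\|f\|_{(k)}=\max_{|\gamma|\leq k}\sup_Z\,(1+|Z|)^k|\partial^\gamma f(Z)|.
\]

\subsection{Normal charts and rescaling}\label{s:charts}
Fix a small $\rho\in(0,1]$ with $2\rho<r_X$. Take $y\in X$ and orthonormal frames of $T_yX$, $L_y$ and $E_y$. For $W,Y\in\RR^{2n}$ of length less than $\rho$, transport these frames along geodesics, first to $x=\exp_yW$ and then to $\Psi(W,Y)=\exp_xY$. For fixed $W$, this is the chart and trivialization at $x$ used in Theorem~\ref{t:main}. The variable $W$ will matter only when we differentiate in $x$.

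In these frames $\Psi^*\nabla=d-ipA+\Gamma$, where the one-forms $A$ and $\Gamma$ in $(W,Y)$ come from $L$ and $E$. We use the following standard consequence of bounded geometry \cite{Eich,Shubin} and of the smooth dependence of geodesics and parallel transport on initial data. If $\rho$ is small enough, then $\Psi$ (in normal coordinates at $y$), $A$, $\Gamma$, $V$, $\kappa^{\pm1}$ and the metric coefficients $g_{il}$, $g^{il}$ of the chart at $x$ are bounded with all derivatives in $(W,Y)$, uniformly in $y$. Moreover,
\begin{equation}\label{e:distance}
d(\exp_xY,\exp_xY')\geq\tfrac12|Y-Y'|.
\end{equation}
The frames are parallel along the coordinate axes through the origin, so $A$ vanishes at $(W,Y)=(0,0)$. For fixed $W$, its $dY_l$-components are given by the radial gauge formula
\begin{equation}\label{e:gauge}
A_l(Y)=\int_0^1s\,(\exp_x^*\mathbf B)_{sY}(Y,\partial_{Y_l})\,ds.
\end{equation}

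Now fix $x$. For $f$ defined on $\{|Z|<\rho/t\}$, put
\[
(Uf)(\exp_xtZ)=t^{-n}\kappa^{-1/2}(tZ)f(Z),
\]
and extend $Uf$ by zero. Then $U$ is an isometry into $L^2(X,L^p\otimes E)$. It transforms $H_p$ on the ball $B^X(x,\rho)$ into the formally self-adjoint differential operator
\begin{equation}\label{e:Ht}
\begin{gathered}
\cH_t=-\sum_{i,l}\kappa^{-1/2}(tZ)\,D_i\,(\kappa g^{il})(tZ)\,D_l\,\kappa^{-1/2}(tZ)+V(tZ),\\
D_l=\partial_{Z_l}-it^{-1}A_l(tZ)+t\Gamma_l(tZ).
\end{gathered}
\end{equation}
By \eqref{e:gauge}, its coefficients are smooth at $t=0$. Let $\sum_jt^j\cH^{(j)}$ be its Taylor series; then $\cH^{(0)}$ is the model operator \eqref{e:model}.

Assign to $Z^\gamma\partial^{\gamma'}$ the degree $|\gamma|+|\gamma'|$. The coefficient of $t^j$ has degree at most $j+1$ in $D_l$, and at most $j$ in a function of $tZ$. Also, the expression \eqref{e:Ht} for $\cH_t$ is invariant under $(t,Z)\mapsto(-t,-Z)$. Hence
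\begin{equation}\label{e:degree}
\deg\cH^{(j)}\leq j+2,\qquad Z\mapsto-Z\ \text{ takes }\ \cH^{(j)}\ \text{ to }\ (-1)^j\cH^{(j)}.
\end{equation}

Choose $\chi\in C_c^\infty(\{|Y|<\rho\},[0,1])$ equal to $1$ for $|Y|\leq\rho/2$, and set $\chi_t(Z)=\chi(tZ)$.

\begin{lem}\label{l:Taylor}
For each $N\geq0$ there are $k$ and $C$ such that, for $f\in\cS$,
\[
\cH_t(\chi_tf)=\chi_t\sum_{j=0}^Nt^j\cH^{(j)}f+h,\qquad \|h\|_{L^1}+\|h\|\leq Ct^{N+1}\|f\|_{(k)}.
\]
\end{lem}

\begin{proof}
By \eqref{e:gauge}, each coefficient of $\cH_t$ is a sum of terms $t^aZ^\gamma b(tZ)$, where $a\geq0$, $|\gamma|\leq2$ and $b$ is bounded with all derivatives. Its Taylor remainder is therefore $O(t^{N+1}(1+|Z|)^{N+3})$ for $|Z|<\rho/t$. The coefficients of $[\cH_t,\chi_t]$ obey the same bound, because they are $O(1+|Z|)$ and vanish unless $2t|Z|/\rho\geq1$. So we can take $k=N+2n+4$.
\end{proof}

\subsection{Two a priori estimates}

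\begin{lem}\label{l:mean}
For every smooth section $u$ of $L^p\otimes E$, $x\in X$ and $k\geq0$,
\[
t^k|\nabla^ku(x)|\leq C_kt^{-n}\sum_{l=0}^{k+n}\|H_p^lu\|_{L^2(B^X(x,\rho t))}.
\]
\end{lem}

\begin{proof}
On the fixed ball $|Z|<\rho$, the operators $\cH_t$ are uniformly elliptic, and their coefficients are bounded with all derivatives. The interior elliptic estimate gives
\[
\|v\|_{H^{2s}(|Z|<\rho/2)}\leq C_s\sum_{l\leq s}\|\cH_t^lv\|_{L^2(|Z|<\rho)}.
\]
Apply it to $v=U^*u=t^n\kappa^{1/2}(tZ)u(\exp_xtZ)$ with $s=k+n$, and use the Sobolev embedding $H^{2s}\subset C^k$.
\end{proof}

Write $\cR(\lambda)=(\lambda-\cH^{(0)})^{-1}$ for the resolvent of the model operator.

\begin{lem}\label{l:model}
For each $k$ there are $k'$ and $C$ such that
\[
\|\cR(\lambda)f\|_{(k)}\leq C\,d(\lambda,\Sigma_x)^{-1}\|f\|_{(k')},\qquad f\in\cS,\quad\lambda\in\CC\setminus\Sigma_x.
\]
\end{lem}

\begin{proof}
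Let $\cN=-\sum_l\partial_{Z_l}^2+\frac14|B_xZ|^2$. This harmonic oscillator has discrete spectrum. The intersection of the domains of its powers is $\cS$, and the norms $\|\cN^sf\|$, $s\in\ZZ_+$, define the topology of $\cS$ \cite[Appendix to V.3]{RS}. This is uniform in $x$, since the $a_j$ lie in a compact subset of $(0,\infty)$.

We have $\cH^{(0)}=\cN+i(B_xZ)\cdot\partial_Z+V(x)$. The rotations $e^{sB_x}$ preserve $\cN$, so $\cH^{(0)}$ commutes with $\cN$ on $\cS$. The two operators therefore have a common orthonormal eigenbasis. In that basis we see that $\|\cN^s\cR(\lambda)f\|\leq d(\lambda,\Sigma_x)^{-1}\|\cN^sf\|$.
\end{proof}

\subsection{Proof of Theorem \ref{t:spectrum}}
Let $\lambda\in\sigma(H_p)$ with $\lambda\leq K$; note that $\lambda\geq-\sup|V|$. The range $\mathcal E$ of $1_{[\lambda-t,\lambda+t]}(H_p)$ is nonzero and consists of smooth sections. By Lemma~\ref{l:mean},
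\[
\nu=\sup\{\|u\|_{L^\infty}:u\in\mathcal E,\ \|u\|\leq1\}
\]
is finite. Choose $u\in\mathcal E$ with $\|u\|_{L^\infty}=1$ and $\|u\|\leq2/\nu$. Since $\mathcal E$ is invariant under $H_p$,
\[
\|(\lambda-H_p)^lu\|_{L^\infty}\leq\nu\|(\lambda-H_p)^lu\|\leq2t^l,\qquad l\geq0.
\]
In particular $\|H_p^lu\|_{L^\infty}\leq C_l$. Balls of radius $\rho t$ have volume $O(t^{2n})$, so Lemma~\ref{l:mean} gives $t|\nabla u|\leq C$ on $X$.

Pick $x$ with $|u(x)|>1/2$, and put $v(Z)=\kappa^{1/2}(tZ)u(\exp_xtZ)$. Then $|v|\leq C$ and $|(\lambda-\cH_t)v|\leq Ct$ for $|Z|<\rho/t$, while $|\partial v|\leq C$ for $|Z|<\rho$. Let $\varphi=\varphi_0\,v(0)$, where $\varphi_0\geq0$ is a smooth function of integral $1$ supported in a small ball about $0$. If the radius is a sufficiently small constant, then $|\langle v,\varphi\rangle|\geq1/8$ and $\chi_t\varphi=\varphi$.

We may assume that $\lambda\notin\Sigma_x$. Let $f=\cR(\lambda)\varphi$. Lemma~\ref{l:Taylor} with $N=0$ gives $\varphi=(\lambda-\cH_t)(\chi_tf)+h$. Integrating by parts and using Lemma~\ref{l:model}, we get
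\[
\frac18\leq|\langle(\lambda-\cH_t)v,\chi_tf\rangle|+|\langle v,h\rangle|\leq Ct\|f\|_{(k)}\leq\frac{C't}{d(\lambda,\Sigma_x)}.
\]
Thus $d(\lambda,\Sigma)\leq8C't$. \qed

\section{Weighted estimates}\label{s:weighted}

\subsection{The resolvent}

\begin{lem}\label{l:CT}
There are $c\in(0,1]$ and $C>0$ such that
\[
\|e^\Phi(\lambda-H_p)^{-1}f\|\leq C\|e^\Phi f\|
\]
for $p\geq p_0$, $\lambda\in\cC$, $f\in L^2$ and every bounded real Lipschitz function $\Phi$ with $t|d\Phi|\leq c$.
\end{lem}

\begin{proof}
On the form domain, put $\|u\|_1^2=\|t\nabla u\|^2+\|u\|^2$ and
\[
Q(u,v)=\langle(\lambda-V)u,v\rangle-\langle t\nabla u,t\nabla v\rangle.
\]
By \eqref{e:gap}, the ratio $(1+|s|)/|\lambda-s|$ is uniformly bounded for $s\in\sigma(H_p)$. The spectral theorem then gives $\|w\|_1\leq C_0\sup_{\|v\|_1=1}|Q(w,v)|$.

Multiplication by $e^{\pm\Phi}$ preserves the form domain, and by the Leibniz rule
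\[
|Q(e^{-\Phi}w,e^\Phi v)-Q(w,v)|\leq3c\|w\|_1\|v\|_1.
\]
For $w=e^\Phi(\lambda-H_p)^{-1}f$ we have $Q(e^{-\Phi}w,e^\Phi v)=\langle e^\Phi f,v\rangle$. Therefore $\|w\|_1\leq C_0\|e^\Phi f\|+3cC_0\|w\|_1$, and it suffices to take $c\leq1/(6C_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:decay}}
Let $O$ and $O'$ be the balls of radius $\rho t$ about $x$ and $x'$. For $p\geq p_0$, put $\eta=e^{-cd(x,x')/t}$ and
\[
\Phi=\frac ct\min\{d(\cdot,x'),d(x,x')\}.
\]
Then $\Phi\leq1$ on $O'$, and $\Phi\geq cd(x,x')/t-1$ on $O$. Lemma~\ref{l:CT} and the formula
\begin{equation}\label{e:Riesz}
H_p^lP_{p,I}=\frac1{2\pi i}\int_\cC\lambda^l(\lambda-H_p)^{-1}d\lambda
\end{equation}
give $\|1_OH_p^lP_{p,I}1_{O'}\|\leq C_l\eta$ for all $l\geq0$. For $p<p_0$ this bound holds with $\eta=1$, because $I$ is bounded.

We now use Lemma~\ref{l:mean} twice. At $x$, it gives
\[
t^k|\nabla^k(P_{p,I}H_p^lf)(x)|\leq C_{k,l}\,t^{-n}\eta\|f\|,\qquad f\in C_c^\infty(O').
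\]
By duality, each component $w$ of $t^k\nabla_x^kP_{p,I}(x,\cdot)^*$, taken in orthonormal frames at $x$, is a section satisfying $\|H_p^lw\|_{L^2(O')}\leq C_{k,l}\,t^{-n}\eta$. At $x'$, the lemma now gives $t^{k'}|\nabla^{k'}w(x')|\leq Ct^{-2n}\eta$, which is the assertion. \qed

\section{Expansion of the spectral projection}\label{s:projection}

The rescaled projection $K_t=U^*P_{p,I}U$ has the kernel
\begin{equation}\label{e:Kt}
K_t(Z,Z')=t^{2n}\kappa^{1/2}(tZ)\,P_{p,I,x}(tZ,tZ')\,\kappa^{1/2}(tZ'),\qquad|Z|,|Z'|<\rho/t.
\end{equation}
We expand it on test functions, identify the coefficients, and then estimate the remainder pointwise.

\subsection{The expansion on test functions}
For $\lambda\in\cC$, define operators on $\cS$ by
\begin{equation}\label{e:recursion}
\begin{gathered}
\cR_0(\lambda)=\cR(\lambda),\qquad\cR_r(\lambda)=\cR(\lambda)\sum_{j=1}^r\cH^{(j)}\cR_{r-j}(\lambda),\\
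F_r=\frac1{2\pi i}\int_\cC\cR_r(\lambda)\,d\lambda.
\end{gathered}
\end{equation}
By Lemma~\ref{l:model} they are continuous on $\cS$, uniformly in $x$ and $\lambda$. Clearly $F_0=\cP_{I,x}$. Put $S_N=K_t-\sum_{r=0}^Nt^rF_r$.

\begin{prop}\label{p:weak}
For each $N\geq0$ there are $k$ and $C$ such that
\[
|\langle S_N\varphi,\psi\rangle|\leq Ct^{N+1}\|\varphi\|_{(k)}\|\psi\|
\]
for all $p\geq1$ and $\varphi,\psi\in C_c^\infty(\{|Z|<\rho/(2t)\},\CC^q)$.
\end{prop}

\begin{proof}
For $p<p_0$ the claim is trivial, because $t$ is bounded below and $\|K_t\|\leq1$. Let $p\geq p_0$ and $\lambda\in\cC$, and put $f=\sum_{r=0}^Nt^r\cR_r(\lambda)\varphi$. By \eqref{e:recursion},
\[
\Big(\lambda-\sum_{j=0}^Nt^j\cH^{(j)}\Big)f=\varphi-\sum_{\substack{j,r\leq N\\ j+r>N}}t^{j+r}\cH^{(j)}\cR_r(\lambda)\varphi.
\]
Since $\chi_t\varphi=\varphi$, Lemma~\ref{l:Taylor} gives, for some $k$,
\[
\|(\lambda-H_p)U\chi_tf-U\varphi\|\leq Ct^{N+1}\|\varphi\|_{(k)}.
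\]
The norm of $(\lambda-H_p)^{-1}$ is at most $1/\delta$, so
\[
\|U\chi_tf-(\lambda-H_p)^{-1}U\varphi\|\leq C\delta^{-1}t^{N+1}\|\varphi\|_{(k)}.
\]
Pair with $U\psi$ and integrate over $\cC$, using \eqref{e:Riesz} with $l=0$.
\end{proof}

\subsection{The form of the coefficients}
Write $\Theta=1+|Z|+|Z'|$.

\begin{prop}\label{p:coefficients}
The kernel of $F_r$ is $J_{r,x}\cP_x$, with $J_{r,x}$ as in Theorem~\ref{t:main}. For $x=\exp_yW$ as in Section~\ref{s:charts} and every multi-index $\gamma$, there are $C$ and $M$ such that
\begin{equation}\label{e:Fr-bound}
|\partial^\gamma_{W,Z,Z'}F_{r,x}(Z,Z')|\leq C\Theta^Me^{-|Z-Z'|}.
\end{equation}
\end{prop}

\begin{proof}
Let $\cA_d$ be the space of operators on $\cS$ with kernel $J\cP_x$, where $J$ is a matrix polynomial of degree at most $d$. It has finite dimension and is stable under formal adjoints. By \eqref{e:degree}, $\cH^{(j)}\cA_d\subset\cA_{d+j+2}$. For $j=0$ the degree does not increase. Indeed, $\cP_x(\cdot,Z')$ is a ground state of the scalar part of $\cH^{(0)}$, so
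\[
\cH^{(0)}(J\cP_x)=\Big(\big(\tfrac12\operatorname{tr}|B_x|+V(x)\big)J-\sum_l\partial_{Z_l}^2J+\sum_l\ell_l\,\partial_{Z_l}J\Big)\cP_x
\]
with linear forms $\ell_l(Z,Z')$. For $\lambda\in\cC$, left multiplication by $\lambda-\cH^{(0)}$ is injective on $\cA_d$, hence bijective. Thus left multiplication by $\cR(\lambda)$ preserves $\cA_d$, and so does left multiplication by its integral $\cP_{I,x}$. Taking adjoints gives the same statements for right multiplication.

By \eqref{e:recursion}, $\cR_r(\lambda)$ is a sum of products
\[
\cR(\lambda)\cH^{(j_1)}\cR(\lambda)\cdots\cH^{(j_s)}\cR(\lambda),\qquad j_i\geq1,\quad j_1+\dots+j_s=r.
\]
Split each resolvent as $\cR(\lambda)\cP_{I,x}+\cR(\lambda)(1-\cP_{I,x})$ and multiply out. The eigenbasis in the proof of Lemma~\ref{l:model} shows that $\cR(\lambda)(1-\cP_{I,x})$ extends holomorphically inside $\cC$ as an operator on $\cS$. So the term made only of such factors has integral zero. Every other term has a factor $\cP_{I,x}$, which lies in $\cA_{2k_I}$ by \eqref{e:Laguerre}. The remaining factors act on it from the left and right, and raise the degree by at most $\sum_i(j_i+2)\leq3r$. Hence $F_r\in\cA_{2k_I+3r}$. The parity follows from \eqref{e:degree}, since $\cP_x$ is even.

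It remains to examine the dependence on $x$; the $a_j$ and $\pi_\mu$ need not be smooth. The matrices $(B_x,V(x))$ stay in a compact subset of the open set $\Omega$ of pairs $(B,V)$, with $B$ skew-symmetric and invertible and $V$ Hermitian, for which neither $\alpha$ nor $\beta$ is a Landau level. Identify $\cA_d$ with the space of polynomials $J$. Then multiplication by $\cH^{(j)}$ is a matrix that is smooth on $\Omega$ and linear in the coefficients of $\cH^{(j)}$. By inversion and integration, the multiplications by $\cR(\lambda)$ and $\cP_{I,x}$ are smooth on $\Omega$ too.

Finally, $\cP_{I,x}=\cP_{I,x}\Pi$, where $\Pi$ is the sum of all the projections \eqref{e:Laguerre} with $|\mathbf k|\leq k_I$. The generating function $\sum_kL_k(s)\tau^k=(1-\tau)^{-1}e^{-s\tau/(1-\tau)}$ shows that $\sum_{|\mathbf k|\leq k_I}\prod_jL_{k_j}(s_j)$ is a polynomial in $\sum_js_j$. So the kernel of $\Pi$ is $\cP_x$ times a fixed polynomial in $\langle|B_x|(Z-Z'),Z-Z'\rangle$, and it is smooth on $\Omega$.

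Consequently $J_{r,x}$ is a smooth function of $(B_x,V(x))\in\Omega$ and a polynomial in the coefficients of $\cH^{(1)},\dots,\cH^{(r)}$. All these data have bounded $W$-derivatives, and hence so do the coefficients of $J_{r,x}$. Now \eqref{e:Fr-bound} follows from \eqref{e:Bergman} and $|B_x|\geq b_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Fix $y\in X$ and rescale the base point as well, putting $x=\exp_y(tw)$ with $|w|<\rho$. The kernels $K_t$ and $S_N$ become functions of $(w,Z,Z')\in\RR^{6n}$. We claim that, for every $\gamma$ and some $C$, $M$ depending on $N$ and $\gamma$,
\begin{equation}\label{e:strong}
|\partial^\gamma_{w,Z,Z'}S_N|\leq C\Theta^{M}e^{-\frac c2|Z-Z'|},\qquad|Z|,|Z'|<\rho/t.
\end{equation}
For the terms $t^rF_r$, this follows from \eqref{e:Fr-bound}. Up to the factors $\kappa^{1/2}$, the kernel $K_t$ is the pullback of $t^{2n}P_{p,I}$ by the map
\[
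(w,Z,Z')\mapsto\big(\Psi(tw,tZ),\Psi(tw,tZ')\big),
\]
whose derivatives of order $k\geq1$ are $O(t^k)$. By Theorem~\ref{t:decay} and \eqref{e:distance}, all covariant derivatives of this pullback are $O(e^{-\frac c2|Z-Z'|})$. This includes $p<p_0$, where $|Z-Z'|$ is bounded. Ordinary and covariant derivatives differ by the connection coefficients $-it^{-1}A(tw,tZ)+t\Gamma(tw,tZ)$ and their analogs at $Z'$. Since $A$ vanishes at the origin, these coefficients are $O(\Theta)$, and their derivatives are bounded. This proves \eqref{e:strong}.

Set $\varepsilon=\rho/4$, and choose $\theta\in C_c^\infty(\{|Z|<\varepsilon\})$ equal to $1$ near $0$. Given $|Z_0|,|Z_0'|<\varepsilon/t$, put $\Theta_0=1+|Z_0|+|Z_0'|$ and
\[
G(w,Z,Z')=\theta(w)\,\theta(Z-Z_0)\,\theta(Z'-Z_0')\,S_N(w,Z,Z').
\]
We bound the Fourier transform $\widehat G(\zeta)$, $\zeta=(\omega,\xi,\xi')$, in two ways.

First, for fixed $w$, apply Proposition~\ref{p:weak} to the functions $\theta(Z'-Z_0')e^{-i\xi'\cdot Z'}$ and $\overline{\theta(Z-Z_0)}e^{i\xi\cdot Z}$, multiplied by basis vectors of $\CC^q$. Integrating in $w$, we get
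\[
|\widehat G(\zeta)|\leq Ct^{N+1}\Theta_0^k(1+|\zeta|)^k.
\]
Second, integration by parts and \eqref{e:strong} give, for every $s$,
\[
|\widehat G(\zeta)|\leq C_s\Theta_0^{M_s}e^{-\frac c2|Z_0-Z_0'|}(1+|\zeta|)^{-s}.
\]
Take $s=k+2(m+m'+6n+1)$. The geometric mean of the two bounds is
\[
|\widehat G(\zeta)|\leq Ct^{\frac{N+1}2}\Theta_0^Me^{-\frac c4|Z_0-Z_0'|}(1+|\zeta|)^{-m-m'-6n-1}.
\]
Near $(0,Z_0,Z_0')$ we have $G=S_N$. Fourier inversion therefore yields
\begin{equation}\label{e:half}
|\partial^\gamma_{w,Z,Z'}S_N(0,Z_0,Z_0')|\leq Ct^{\frac{N+1}2}\Theta_0^Me^{-\frac c4|Z_0-Z_0'|},\qquad|\gamma|\leq m+m'.
\end{equation}

Now choose $N=2(j+m')+1$ and write $S_j=S_N+\sum_{r=j+1}^Nt^rF_r$. Since $\partial_W=t^{-1}\partial_w$, the estimates \eqref{e:half} and \eqref{e:Fr-bound} show that, at $W=0$,
\[
|\partial_W^{\gamma'}\partial^\gamma_{Z,Z'}S_j|\leq Ct^{j+1}\Theta^Me^{-\frac c4|Z-Z'|}
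\]
for $|\gamma'|\leq m'$, $|\gamma|\leq m$ and $|Z|,|Z'|<\varepsilon/t$. By \eqref{e:Kt},
\[
R_{j,p,x}(Y,Y')=\kappa^{-1/2}(Y)\,S_j(Y/t,Y'/t)\,\kappa^{-1/2}(Y').
\]
Each derivative in $Y$ or $Y'$ costs at most a factor $t^{-1}$. As $y$ was arbitrary, this is \eqref{e:main} with $c'=c/4$. Together with Proposition~\ref{p:coefficients} and the identity $F_0=\cP_{I,x}$, it proves Theorem~\ref{t:main}. \qed

\begin{thebibliography}{99}

\bibitem{BL} J.-M. Bismut, G. Lebeau, Complex immersions and Quillen metrics, Publ. Math. IH\'ES \textbf{74} (1991).

\bibitem{Ch1} L. Charles, Landau levels on a compact manifold, Ann. H. Lebesgue \textbf{7} (2024), 69--121.

\bibitem{Ch2} L. Charles, On the spectrum of nondegenerate magnetic Laplacians, Anal. PDE \textbf{17} (2024), 1907--1952.

\bibitem{Chiang} Y.-L. Chiang, Semi-classical asymptotics of Bergman and spectral kernels for $(0,q)$-forms, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{18} (2023), 299--364.

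\bibitem{CT} J. M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{DLM} X. Dai, K. Liu, X. Ma, On the asymptotic expansion of Bergman kernel, J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem{Dem} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie, Ann. Inst. Fourier \textbf{35} (1985), 189--229.

\bibitem{Eich} J. Eichhorn, The boundedness of connection coefficients and their derivatives, Math. Nachr. \textbf{152} (1991), 145--158.

\bibitem{FT} F. Faure, M. Tsujii, Prequantum transfer operator for symplectic Anosov diffeomorphism, Ast\'erisque \textbf{375} (2015).

\bibitem{HKSX} H. Hezari, C. Kelleher, S. Seto, H. Xu, Asymptotic expansion of the Bergman kernel via perturbation of the Bargmann-Fock model, J. Geom. Anal. \textbf{26} (2016), 2602--2638.

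\bibitem{Hor} L. H\"ormander, The analysis of linear partial differential operators III, Springer, 1985.

\bibitem{Kor18} Yu. A. Kordyukov, On asymptotic expansions of generalized Bergman kernels on symplectic manifolds, St. Petersburg Math. J. \textbf{30} (2019), 267--283.

\bibitem{Kor22} Yu. A. Kordyukov, Semiclassical spectral analysis of the Bochner-Schr\"odinger operator on symplectic manifolds of bounded geometry, Anal. Math. Phys. \textbf{12} (2022); arXiv:2012.14196. Our comparisons refer to the version of December 2020.

\bibitem{Kor25} Yu. A. Kordyukov, Some results on semiclassical spectral analysis of magnetic Schr\"odinger operators, arXiv:2503.06634.

\bibitem{Kor26} Yu. A. Kordyukov, Determinantal point processes associated with the Bochner-Schr\"odinger operator, arXiv:2605.13575.

\bibitem{KMM} Yu. A. Kordyukov, X. Ma, G. Marinescu, Generalized Bergman kernels on symplectic manifolds of bounded geometry, Comm. Partial Differential Equations \textbf{44} (2019), 1037--1071.

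\bibitem{MM08} X. Ma, G. Marinescu, Generalized Bergman kernels on symplectic manifolds, Adv. Math. \textbf{217} (2008), 1756--1815.

\bibitem{MM15} X. Ma, G. Marinescu, Exponential estimate for the asymptotics of Bergman kernels, Math. Ann. \textbf{362} (2015), 1327--1347.

\bibitem{RS} M. Reed, B. Simon, Methods of modern mathematical physics I: Functional analysis, Academic Press, 1980.

\bibitem{Shubin} M. A. Shubin, Spectral theory of elliptic operators on non-compact manifolds, Ast\'erisque \textbf{207} (1992), 35--108.

\end{thebibliography}

\end{document}
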